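\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rot}{\operatorname{rot}}

\title{Non-Simple Pseudo-Legendrian and Legendrian Links via Linking in a Solid Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahn, Chatterjee and Chernov found pairs of links in $S^1$-bundles over surfaces, either transverse to a vector field or Legendrian, which share their generalized classical invariants and are (1) component-wise isotopic but not link-homotopic, or (2) link-homotopic but not component-wise isotopic. We give a short, elementary proof of their theorem. Our examples are the images of one link under two commuting shears, and they are distinguished by the linking and rotation numbers of their lifts to a solid torus.
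\end{abstract}

\maketitle

\section{Introduction}

A Legendrian link need not be determined by its smooth type together with the Legendrian types of its components. In tight manifolds this was shown by Jordan--Traynor \cite{JT} and, for stabilized links, by Chatterjee--Etnyre--Min--Rodewald \cite{CEMR}. Cahn, Chatterjee and Chernov \cite{CCC}, building on the work of Cahn and Chernov on knots \cite{CC}, showed that it also happens for loose links in overtwisted $S^1$-bundles. They derive this from a theorem about links transverse to a vector field. The purpose of this paper is to give a simpler proof of both results.

Throughout, $p\colon M\to F$ is an oriented $S^1$-bundle over a closed, connected, oriented surface of genus at least $2$, and $V$ is a nowhere-zero vector field on $M$. An immersed curve is {\it $V$-transverse} if it is nowhere tangent to $V$; it is then framed by $V$. When $V$ co-orients a contact structure, such curves are also called {\it pseudo-Legendrian} \cite{BP}. Two $V$-transverse links have the same {\it generalized classical invariants} if they are isotopic as framed links and homotopic through $V$-transverse multi-curves. A homotopy of a link is a {\it component-wise isotopy} if each component stays embedded, and a {\it link homotopy} if distinct components stay disjoint. The same terms apply to Legendrian links. Components are always oriented and ordered.

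We make one assumption on the Euler class $e$ of the plane field $V^\perp$:
\begin{equation}\label{hyp}
\langle e,[p^{-1}(b)]\rangle\neq 0\quad\text{for some simple closed curve } b\subset F. \tag{$*$}
\end{equation}

\begin{thm}\label{main}
If $V$ satisfies \eqref{hyp}, there are two-component $V$-transverse links $L_{m,n}$, $(m,n)\in\Z^2$, all with the same generalized classical invariants, such that $L_{m,n}$ and $L_{m',n'}$ are
\begin{itemize}
\item component-wise isotopic as $V$-transverse links if and only if $m=m'$, and
\item link-homotopic as $V$-transverse links if and only if $n=n'$.
\end{itemize}
For every $k\neq0$ there is a field $V_k$ satisfying \eqref{hyp} with $\langle e,[p^{-1}(b)]\rangle=\pm2k$.
\end{thm}

The pairs $(L_{0,0},L_{0,1})$ and $(L_{0,0},L_{1,0})$ give the two assertions of \cite[Theorem 2]{CCC}, and they lie in a single smooth isotopy class. The restriction $k\ne0$ is also made in the construction of \cite[Section 5]{CCC}, since no examples exist when $e=0$ \cite[Theorem 4]{CCC}. As a corollary of the proof we recover \cite[Corollary 3]{CCC}.

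\begin{cor}\label{leg}
Let $\xi$ be a co-oriented overtwisted contact structure on $M$ whose Euler class satisfies \eqref{hyp}, for instance one homotopic to $V_k^\perp$. Then Theorem~\ref{main} holds with ``Legendrian'' in place of ``$V$-transverse'', and all the links $L_{m,n}$ lie in the complement of one overtwisted disk.
\end{cor}

The proof in \cite{CCC} uses $h$-principles to classify loops in spaces of immersed, framed and $V$-transverse curves, and deduces that a certain finite-type invariant is well defined. To rule out component-wise isotopies it quotes \cite[Theorem 10.5]{CC}, which rests on Schneiderman's invariant of annuli in $4$-manifolds \cite{S}. The Legendrian statement then requires Legendrian approximation of homotopies and the classification of loose links. We use none of these results. Our obstructions are ordinary linking and rotation numbers, whose invariance is immediate, and our homotopies are written down directly. The classification of overtwisted structures enters only in Corollary~\ref{leg}, to put $\xi$ in a normal form.

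Several of the ideas are borrowed. The knot obtained from a fiber by a finger move is from \cite{CC}, and our link is modeled on \cite[Example 3]{CCC}. The homomorphism $\chi$ below is a form of the kink-cancelling homomorphism of \cite{CC}. Linking numbers of lifts are a classical tool; here they record double point loops, as do the invariants of Kirk--Livingston \cite{KL} and Schneiderman \cite{S}. The solid torus cover was used for Legendrian links by Chernov--Nemirovski \cite{CN}, and our shears are point-pushing maps \cite{B}.

\section{Background on $V$-transverse links}

We fix a Riemannian metric on $M$ and regard the oriented plane bundle $V^\perp$ as a complex line bundle. In \cite{CCC} homotopies are required to be generic. This is achieved by a small perturbation, and we do not mention it again.

\subsection{The fields $V_k$}\label{Vk}
Trivialize $TM$. A unit vector field is then a map $V\colon M\to S^2$, and $V^\perp=V^*TS^2$. Let $d\subset M$ be a section over a non-separating simple closed curve in $F$, with tubular neighborhood $S^1\times D^2$. Let $V_k$ be constant outside this neighborhood, and inside it let $V_k$ be the projection to $D^2$ followed by a degree $k$ map $(D^2,\partial D^2)\to(S^2,\mathrm{pt})$. Then $e$ is Poincar\'e dual to $2k[d]$, as in \cite{CCC}. If $b$ crosses $p(d)$ once, then $\langle e,[p^{-1}(b)]\rangle=\pm 2k$. This proves the last sentence of Theorem~\ref{main}.

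\subsection{Kinks and finger moves}\label{kinks}
Tangency to $V$ has codimension two, so a generic curve is $V$-transverse. In a box $D^2\times(-\varepsilon,\varepsilon)$ on which $V$ is vertical, a curve is $V$-transverse exactly when its projection to $D^2$ is immersed, and its framing is the blackboard framing. Adding a kink changes this framing by $+1$ or $-1$, as we choose. Hence every framed knot is framed isotopic to a $V$-transverse knot.

Let $\gamma$ be an embedded arc which meets a link exactly in its two endpoints. Let $U$ be a thin ball around $\gamma$ which meets the link in two short strands $\sigma$ and $\sigma'$, containing the initial and final points of $\gamma$. A {\it finger move along $\gamma$} is a compactly supported isotopy of $\sigma$ in $U$ during which $\sigma$ passes through $\sigma'$ exactly once, transversally. The rest of the link does not move.

\begin{lem}\label{finger}
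If the link is $V$-transverse and $\gamma$ is generic, there is a finger move along $\gamma$ which is a $V$-transverse homotopy, with $U$ as close to $\gamma$ as we like.
\end{lem}

\begin{proof}
By genericity, $\gamma$ is $V$-transverse, and at its endpoints $V$ and the tangents to $\gamma$ and to the link are linearly independent. So $\sigma\cup\gamma\cup\sigma'$ lies in a thin disk transverse to $V$. Flowing this disk along $V$ gives a box $U$ on which $V$ is vertical. In the projection to the disk, slide $\sigma$ over $\sigma'$ by a second Reidemeister move, and then change one of the two new crossings. The projection stays immersed.
\end{proof}

\section{Lifts of $V$-transverse curves to a solid torus}

Let $G=\pi_1(F)$. Pulling the bundle back to the universal cover $\R^2$ of $F$ gives a covering
\[
\widetilde M\cong\R^2\times S^1\longrightarrow M
\]
with deck group $G$. Call a closed curve in $M$ or $\widetilde M$ {\it fiber-like} if it is freely homotopic to an oriented fiber. The lifts of a fiber-like curve in $M$ are closed and fiber-like, and $G$ permutes them freely and transitively. Distinct lifts of a fiber-like knot are disjoint.

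\subsection{Linking numbers}
Embed $\widetilde M$ in $\R^3$ as an open solid torus of revolution, with the fibers as horizontal circles. We say that two disjoint closed curves in $\widetilde M$ {\it link} if their linking number in $\R^3$ is nonzero. This number is constant while the two curves remain disjoint, and it changes by $\pm1$ when one passes through the other. Fiber-like curves lying over disjoint disks of $\R^2$ do not link.

\subsection{Rotation numbers}
Since $H^2(\widetilde M;\Z)=0$, the pullback of $V^\perp$ to $\widetilde M$ has a nowhere-zero section $\tau$. We view $\tau(z)$ as a vector of $V^\perp$ at the image of $z$ in $M$. Let $C$ be a fiber-like $V$-transverse curve in $M$, and let $v(u)\neq0$ be the projection of $C'(u)$ to $V^\perp$. For a lift $\widetilde C$ of $C$, define $\rot(\widetilde C)$ to be the degree of
\[
S^1\to\mathbb C\setminus\{0\},\qquad u\mapsto v(u)/\tau(\widetilde C(u)).
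\]
This integer is constant along any lift of a $V$-transverse homotopy.

\begin{lem}\label{chi}
There is a homomorphism $\chi\colon G\to\Z$ such that
\[
\rot(g\widetilde C)=\rot(\widetilde C)+\chi(g)
\]
for all $g\in G$ and all $\widetilde C$ as above. If $g$ is represented by a simple closed curve $b$, then $\chi(g)=\pm\langle e,[p^{-1}(b)]\rangle$.
\end{lem}

\begin{proof}
Let $\chi(g)$ be the degree on a fiber of the function $w_g(z)=\tau(z)/\tau(gz)$. Since $\widetilde C$ is fiber-like, $w_g\circ\widetilde C$ also has degree $\chi(g)$. This gives the formula, and the formula shows that $\chi$ is a homomorphism. The torus $p^{-1}(b)$ is obtained from a vertical annulus in $\widetilde M$ by gluing its two boundary fibers by $g$. The section $\tau$ trivializes $V^\perp$ over the annulus, and $w_g$ is the clutching function. So its degree is the Euler number, up to sign.
\end{proof}

\section{Two invariants of $V$-transverse links}

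Fix $a\in G$ with $a\neq1$ and $\chi(a)=0$, for example a nontrivial commutator.

\begin{defn}
For a $V$-transverse link $K_1\sqcup K_2$ with fiber-like components, define two sets of integers:
\begin{align*}
\rho(K_1)&=\{\rot(\widetilde K_1) : \widetilde K_1\text{ links }a\widetilde K_1\},\\
\delta(K_1\sqcup K_2)&=\{\rot(\widetilde K_2)-\rot(\widetilde K_1) : \widetilde K_1\text{ links }\widetilde K_2\}.
\end{align*}
Here $\widetilde K_i$ ranges over all lifts of $K_i$.
\end{defn}

\begin{prop}\label{invariance}
The set $\rho$ is invariant under $V$-transverse component-wise isotopy, and the set $\delta$ is invariant under $V$-transverse link homotopy.
\end{prop}

\begin{proof}
Lifting a $V$-transverse homotopy gives a $G$-equivariant bijection between the lifts at its two ends, and this bijection preserves $\rot$. During a component-wise isotopy, $\widetilde K_1$ and $a\widetilde K_1$ stay disjoint. During a link homotopy, $\widetilde K_1$ and $\widetilde K_2$ stay disjoint. So the linking numbers in the respective definitions do not change.
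\end{proof}

\section{Examples}

Assume \eqref{hyp}. Let $A=\R/\Z\times[0,5]$ be an annular neighborhood of $b$. Write $p^{-1}(A)=A\times\R/2\pi\Z$, with coordinates $(x,y,\theta)$, and let $S=A\times[0,\pi]$.

\begin{lem}\label{normal}
After applying to $V$ a diffeomorphism isotopic to the identity, we may assume that $V$ is a constant multiple of $\partial_\theta$ on $S$.
\end{lem}

\begin{proof}
By Section~\ref{kinks}, the core of the solid torus $S$, framed by $\partial_\theta$, is framed isotopic to a $V$-transverse knot. Thicken that knot to an annulus transverse to $V$, and flow the annulus along $V$ for a short time. This gives a second copy of $A\times[0,\pi]$, on which $V$ is a constant multiple of the last coordinate field. By uniqueness of tubular neighborhoods of framed knots, an ambient isotopy carries it to $S$, matching the coordinates.
\end{proof}

Such a diffeomorphism affects neither \eqref{hyp} nor the conclusion of Theorem~\ref{main}. From now on $V$ is as in the lemma, and $\rot$, $\rho$, $\delta$ refer to this field. We orient $b$ by increasing $x$ and also write $b$ for a corresponding element of $G$. By Lemma~\ref{chi}, $\chi(b)\neq0$.

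\subsection{Two shears}
Let $W=M\setminus(A\times[\pi,2\pi])$, the complement of a solid torus. Inside $p^{-1}(A)$ put
\[
N_1=\{1<y<2\},\qquad N_2=\{3<y<4\},\qquad N=\{1<y<4\}.
\]
Choose smooth functions $\varphi,\psi\colon[0,5]\to\R$ vanishing near $0$ and $5$, with $\varphi=1$ on $[1,4]$, $\psi=0$ on $[0,2]$ and $\psi=1$ on $[3,4]$. Define an action of $\R^2$ on $M$ by
\[
\Phi_{s,t}(x,y,\theta)=\bigl(x+s\varphi(y)+t\psi(y),\,y,\,\theta\bigr)
\]
on $p^{-1}(A)$, and by the identity elsewhere. It has the following properties.
\begin{enumerate}
\item[(a)] Every $\Phi_{s,t}$ preserves $W$ and $V|_W$. Indeed, $W\cap p^{-1}(A)\subset S$, and $\Phi_{s,t}$ preserves $\theta$ and $\partial_\theta$.
\item[(b)] For $m,n\in\Z$ and $t\in\R$, the map $\Phi_{m,0}$ is the identity on $N$, the map $\Phi_{m,t}$ is the identity on $N_1$, and the map $\Phi_{m,n}$ is the identity on $N_2$.
\end{enumerate}
Consequently:
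\begin{enumerate}
\item[(c)] For $m\in\Z$ and $t\in\R$, the map $\Phi_{m,t}$ takes $V$-transverse curves in $W\cup N_1$ to $V$-transverse curves, and it preserves their framings.
\end{enumerate}

\subsection{The links}
For $i=1,2$, let $f_i\subset N_i$ be a fiber-like $V$-transverse knot lying over a small disk of $F$, for example a perturbed fiber. We perform two finger moves on $f_1\sqcup f_2$, using Lemma~\ref{finger}.

The first is along an arc from $f_1$ to $f_2$ in the connected set $N\cap W$. It turns $f_1$ into a knot $J\subset N$.

For the second, fix a lift $\widetilde J$ of $J$ and take an arc in $W$ from $J$ to itself which lifts to an arc from $\widetilde J$ to $a\widetilde J$. Such an arc exists because $J$ meets $W$, and an arc can be pushed off the solid torus $M\setminus W$. This move turns $J$ into a knot $K$, and it does not meet $f_2$.

The whole $V$-transverse homotopy from $f_1$ through $J$ to $K$ takes place in $W\cup N_1$. Set
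\[
L=K\sqcup f_2,\qquad K_{m,n}=\Phi_{m,n}(K),\qquad L_{m,n}=\Phi_{m,n}(L)=K_{m,n}\sqcup f_2 .
\]
By (c), the links $L_{m,n}$ are $V$-transverse.

\begin{prop}\label{flexible}
The links $L_{m,n}$ all have the same generalized classical invariants. As $V$-transverse links, $L_{m,n}$ and $L_{m,n'}$ are component-wise isotopic, and $L_{m,n}$ and $L_{m',n}$ are link-homotopic.
\end{prop}

\begin{proof}
The map $\Phi_{m,n}$ is isotopic to the identity. By (b) and (c) it carries the framing of $L$ to that of $L_{m,n}$. So all the links are framed isotopic.

By (c), the path $t\mapsto\Phi_{m,t}(K)\sqcup f_2$ is a $V$-transverse component-wise isotopy. It passes through $L_{m,n}$ for every $n$.

Undoing the second finger move is a link homotopy from $L$ to $J\sqcup f_2$. By (c), its image under $\Phi_{m,n}$ is a $V$-transverse link homotopy from $L_{m,n}$ to $\Phi_{m,n}(J)\sqcup f_2$. Since $J\subset N$, property (b) gives $\Phi_{m,n}(J)=\Phi_{0,n}(J)$, which does not depend on $m$.

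Combining the two kinds of homotopy joins any two of the links by a $V$-transverse homotopy.
\end{proof}

\begin{prop}\label{rigid}
There are integers $r_1,r_2$ such that, for all $m,n\in\Z$,
\[
\rho(K_{m,n})=\{r_1+m\chi(b)\},\qquad \delta(L_{m,n})=\{r_2-r_1+n\chi(b)\}.
\]
\end{prop}

\begin{proof}
{\bf The link $L$.} The lifts of $f_1$ and $f_2$ lie over pairwise disjoint disks, so no two of them link. Each finger move lifts to a single $G$-orbit of crossing changes. Let $\widetilde K$ be the lift of $K$ obtained from $\widetilde J$, and let $\widetilde f_2$ be the lift of $f_2$ which this curve crossed during the first move. The first move makes $g\widetilde K$ cross $g\widetilde f_2$, and the second makes $g\widetilde K$ cross $ga\widetilde K$, for each $g\in G$. Since $a^2\ne1$, no pair of lifts crosses twice. Therefore
\[
g\widetilde K\text{ links }h\widetilde f_2\iff g=h,\qquad\qquad
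g\widetilde K\text{ links }ag\widetilde K\iff g^{-1}ag=a^{\pm1}.
\]
Put $r_1=\rot(\widetilde K)$ and $r_2=\rot(\widetilde f_2)$. The first equivalence and Lemma~\ref{chi} give $\delta(L)=\{r_2-r_1\}$.

Now give $F$ a hyperbolic metric. If $g^{-1}ag=a^{\pm1}$, then $g$ preserves the axis of $a$. The stabilizer of this axis acts on it freely and properly discontinuously, so it is infinite cyclic. It contains the nontrivial element $a$ of $\ker\chi$, so $\chi$ vanishes on it. Thus $\rot(g\widetilde K)=r_1$ for every such $g$. As $g=1$ is one of them, $\rho(K)=\{r_1\}$.

{\bf The link $L_{m,n}$.} Lift the isotopy $u\mapsto\Phi_{um,un}$, $u\in[0,1]$, to an isotopy of $\widetilde M$ starting at the identity, and let $\widetilde\Phi$ be its final map. Then $\widetilde\Phi$ commutes with $G$, preserves linking numbers, and takes the lifts of $K$ and $f_2$ bijectively to those of $K_{m,n}$ and $f_2$. It remains to see how it changes rotation numbers.

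The isotopy drags $f_1$ around $b$ exactly $m$ times and returns it to itself. So $\widetilde\Phi$ moves each lift of $f_1$ by a conjugate of $b^m$, and by Lemma~\ref{chi} it adds $m\chi(b)$ to its rotation number. In the same way, it adds $(m+n)\chi(b)$ to the rotation number of each lift of $f_2$.

Undoing both finger moves joins each lift of $K$ to a lift of $f_1$. This homotopy is $V$-transverse, and by (c) so is its image under $\widetilde\Phi$. Hence $\widetilde\Phi$ also adds $m\chi(b)$ to the rotation number of each lift of $K$. So $\rho$ is translated by $m\chi(b)$, and $\delta$ by $n\chi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{flexible} gives the equality of the generalized classical invariants and both ``if'' statements. Since $\chi(b)\neq0$, Propositions~\ref{invariance} and \ref{rigid} give both ``only if'' statements. The fields $V_k$ were constructed in Section~\ref{Vk}.
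\end{proof}

\begin{rem}
The smooth type of $K$ determines the set $\{g:\widetilde K\text{ links }g\widetilde K\}=\{a,a^{-1}\}$ up to conjugation. The elements $a,a^2,a^3,\dots$ have distinct translation lengths. Using them in turn in place of $a$ therefore gives infinitely many smooth isotopy classes for which Theorem~\ref{main} holds.
\end{rem}

\subsection*{Legendrian Case}

We use the following published facts about co-oriented positive contact structures on a closed oriented $3$-manifold.
\begin{enumerate}
\item[(E1)] A co-oriented plane field which is a contact structure near a closed set is homotopic, relative to that set, to a contact structure (\cite{E}; see \cite[Theorem 1.1]{BEM}).
\item[(E2)] Overtwisted contact structures which are homotopic as plane fields are isotopic (\cite{E}; see \cite[Corollary 1.3]{BEM}).
\item[(E3)] A full Lutz twist along a transverse unknot in a small ball creates an overtwisted disk in that ball and preserves the homotopy class of the plane field \cite[Section 4.5]{G}.
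\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{leg}]
Orient $M$ by $\xi$. We give contact versions of the normal form, the shears and the finger moves.

{\bf Normal form.} The form $\alpha=\sin\theta\,dx+\cos\theta\,dy$ satisfies $\alpha\wedge d\alpha=dx\wedge dy\wedge d\theta$. Choose the direction of $x$ so that this is positive. The solid torus $S$ deformation retracts to a circle and $S^2$ is simply connected, so $\xi$ is homotopic to a plane field equal to $\ker\alpha$ near $S$. Apply (E1) relative to $S$, and then (E3) in a small ball $B$ disjoint from $p^{-1}(A)$. By (E2), the result is isotopic to $\xi$. We may thus assume that $\xi=\ker\alpha$ on $S$ and that $B$ contains an overtwisted disk.

{\bf Shears.} Identify $(x,y,\theta)$ with the ray in $T^*_{(x,y)}A$ spanned by $\sin\theta\,dx+\cos\theta\,dy$. Then $\ker\alpha$ is the canonical contact structure on the bundle of cotangent rays, which is preserved by the natural lift of any diffeomorphism of $A$. Put $h=s\varphi+t\psi$, and redefine $\Phi_{s,t}$ on $p^{-1}(A)$ as the lift of $(x,y)\mapsto(x+h(y),y)$. On covectors this lift is
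\[
u\,dx+v\,dy\longmapsto u\,dx+\bigl(v-h'(y)u\bigr)\,dy .
\]
It preserves the region $\{u>0\}=\{0<\theta<\pi\}$, and it agrees with the previous definition wherever $h'=0$. So we again obtain an action of $\R^2$ on $M$. Properties (a)--(c) hold with $\xi$ in place of $V$ and ``Legendrian'' in place of ``$V$-transverse''.

{\bf Finger moves.} Take $f_1$ and $f_2$ to be $C^0$-small Legendrian approximations of fibers. Let $U$, $\sigma$, $\sigma'$ be as in Section~\ref{kinks}, with $\sigma$ and $\sigma'$ Legendrian. By cutting off contact Hamiltonians, one can move any line in $\xi|_U$ to any other by a compactly supported contact isotopy of $U$, and one can push any point transversally to $\xi$. So some such isotopy, applied to $\sigma$ alone, drags $\sigma$ transversally through $\sigma'$. After a small perturbation there are finitely many crossings with $\sigma'$, all transverse and at distinct times. Stopping just after the first one gives a Legendrian finger move.

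Now define $L_{m,n}$ as before, with the second finger avoiding $B$. These links are Legendrian. They miss $B$, because every $\Phi_{s,t}$ fixes it. The proof of Proposition~\ref{flexible} now produces Legendrian homotopies. If $V$ co-orients $\xi$, then $V$ satisfies \eqref{hyp} and every Legendrian homotopy is $V$-transverse. So Proposition~\ref{invariance} and the proof of Proposition~\ref{rigid} apply unchanged and give the obstructions.
\end{proof}

Table~\ref{summary} lists the conclusions, which are the same in both categories.

\begin{table}[htbp]
\begin{tabular}{|c||c|c|c|}
\hline
$L_{m,n}$ and $L_{m',n'}$ & Link-homotopic & Component-wise isotopic & Isotopic\\
\hline\hline
$m=m'$, $n\neq n'$ & no & yes & no\\ \hline
$m\neq m'$, $n=n'$ & yes & no & no\\ \hline
$m\neq m'$, $n\neq n'$ & no & no & no\\ \hline
\end{tabular}
\medskip
\caption{All of these links have the same generalized classical invariants.}\label{summary}
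\end{table}

\end{document}
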